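\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\refname}{Bibliography}
\begin{document}

\noindent Théorie des nombres / {\it Number theory.}

\medskip
\noindent{\large Corps quadratiques imaginaires dont l'invariant $\lambda$ d'Iwasawa est $\geq 4$.}

\smallskip
\noindent{\bf Résumé.-} Pour tout nombre premier $p\equiv 1 \bmod 3$, on construit une infinité de corps quadratiques imaginaires dont la $\Z_p$-extension cyclotomique a un invariant $\lambda$ au moins égal à $4$.

\medskip
\noindent{\large Imaginary quadratic fields whose Iwasawa $\lambda$-invariant is $\geq 4$.}

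\smallskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.-} For every prime $p\equiv 1\bmod 3$, we construct infinitely many imaginary quadratic fields whose cyclotomic $\Z_p$-extension has $\lambda$-invariant at least $4$.

\vspace{5ex}

Let $K$ be an imaginary quadratic field, $p$ an odd prime, and $K_\infty$ the cyclotomic $\Z_p$-extension of $K$. The Galois group $A$ of the maximal unramified abelian pro-$p$ extension of $K_\infty$ is a free $\Z_p$-module of finite rank (\cite{FW} and \cite[Cor.~13.29]{Wa}; its plus part comes from $\Q$ and is zero). This rank is the Iwasawa invariant $\lambda_p(K)$.

\begin{theo}
Let $N$ be a product of distinct primes congruent to $1$ modulo $3$. There are infinitely many imaginary quadratic fields $K$ such that every prime $p$ dividing $N$ splits in $K$ and satisfies $\lambda_p(K)\geq 4$.
\end{theo}

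For fixed $p$, the heuristics of Ellenberg, Jain and Venkatesh \cite{EJV} predict that $\lambda_p(K)$ is unbounded. Sands \cite{Sa} obtained infinitely many $K$ with $p$ split and $\lambda_p(K)\geq 2$. Since $\lambda_p(K)$ is at least the $p$-rank of the class group $\Cl K$ (see \cite{Ra}), the constructions of \cite{Ya}, \cite{Me} and \cite{LYW} give infinitely many fields with $\lambda_p\geq2$, $\lambda_5\geq 3$ and $\lambda_3\geq 5$ respectively. For $p\geq7$, I know of no published infinite family with $\lambda_p>2$.

\medskip
The proof starts from the following consequence of class field theory; the rank formula it rests on is a case of Shafarevich's \cite{Sh}. Let $V\subset K^*/K^{*p}$ be the group of classes of elements generating the $p$-th power of a fractional ideal. Let $V_0\subset V$ consist of the classes that are trivial in the completions of $K$ above $p$.

\begin{lemma}
If $p\geq5$ splits in $K$, then $\lambda_p(K)\geq 1+\dim_{\F_p}V_0$.
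\end{lemma}

Indeed, let $G=\Gal(M/K)$, where $M$ is the maximal abelian pro-$p$ extension of $K$ unramified outside $p$. Class field theory gives an exact sequence
$$V\to(\Z_p^*/\Z_p^{*p})^2\to G/pG\to \Cl K/p\Cl K\to 0,$$
in which the first arrow has kernel $V_0$. The unit group of $K$ has order prime to $p$, so $V\simeq(\Cl K)[p]$. Hence $\dim G/pG=2+\dim V_0$. The inertia group in $G$ of a prime above $p$ is a quotient of $\Z_p$ and maps onto $\Gal(K_\infty/K)\simeq\Z_p$, so it maps injectively. Thus $M/K_\infty$ is unramified, and $\Gal(M/K_\infty)$ is a quotient of $A$ needing at least $1+\dim V_0$ generators. This proves the lemma.

\medskip
We therefore want three independent elements of $V_0$. They will come from the pairing on the points of an elliptic curve with values in a class group, studied by Buell, Mazur--Tate, Soleng and Griffin--Ono \cite{Bu,MT,So,GO}. Roughly speaking, it attaches to two points $P,Q$ the primes where $Q\equiv P$, minus those where $Q\equiv -P$. If the resulting class is trivial and $P=NR$, the class attached to $R,Q$ is killed by $N$. We find a curve carrying points $P,Q_1,Q_2,Q_3$ for which the three classes vanish identically, and we make $P$ divisible by $N$ through a base change. The device of a genus $5$ curve with three independent maps of $2$-power degree to elliptic curves is used in \cite{Me}, and the specialization argument follows \cite{Me,GL}.

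The outcome is a hyperelliptic curve $X:\ w^2=D(t)$, where $D\in\Q(t)$ has $D(0)=-3$ and takes only negative values on the real line, together with three functions $u_1,u_2,u_3\in\Q(X)$. The involution $w\mapsto-w$ takes each $u_j$ to its inverse, and:

\smallskip
i) For all but finitely many $t\in\Q$, the valuation of $u_j(t,w)$ at every prime of $\Q(w)$ not dividing $30$ is a multiple of $N$.

ii) At the points $(0,\pm\sqrt{-3})$, the $u_j$ are regular and their values are sixth roots of unity.

iii) For each prime $p$ dividing $N$, the $u_j$ are independent in $\C(X)^*/\C(X)^{*p}$.

\smallskip
Taking $t$ close to $0$ at the primes dividing $30N$, we deduce from i) and ii) that the values of the $u_j$ lie in $V_0$, and from iii) that they can be made independent.

\medskip
{\sc Remark.-} A class group of $p$-rank $3$ only guarantees $\lambda_p\geq3$. The further unit comes from ii), which depends on a special feature of our curve: none of the primes $2,3,5$ at which it may have bad reduction splits in the residue field $\Q(\sqrt{-3})$ at $t=0$. The prime $p$ has to split in this same field, whence the congruence in the theorem. I do not obtain $\lambda_p\geq4$ for $p\equiv2\bmod3$, and the unboundedness of $\lambda_p$ remains open.

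\section{Construction of the curve $X$}

\subsection{Construction of $P$ and of the $Q_j$}

Let $E$ be the elliptic curve
$$\eta^2=\xi(\xi-1)(\xi+15),$$
with origin $O$. This equation defines an elliptic curve $\mathcal E$ over $\Z[1/30]$. Put
$$s=z^2,\qquad g=16s^2+7s+1,\qquad m=(3s+1)(5s+3),$$
and let $Y$ be the smooth projective curve of genus $5$ given by
$$y^2=-g,\qquad w^2=-m .$$
As a polynomial in $s$, $g$ has discriminant $-15$, and $g(-1/3)=4/9$, $g(-3/5)=64/25$. So $gm$, as a polynomial in $z$, remains separable of degree $8$ modulo every prime $\geq7$. Hence the same equations give a smooth projective model of $Y$ over $\Z[1/30]$ with geometrically connected fibres.

Write $e=5s+3$, $q=40s^2+15s+1$ and $q'=10s^2+5s+1$. The following table defines four morphisms $Y\to E$ over $\Q$. In each row, the square of the last entry is the product of the other three.
$$\renewcommand{\arraystretch}{2.3}
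\begin{array}{c|cccc}
 &\xi&\xi-1&\xi+15&\eta\\ \hline
P&-\dfrac gs&-\dfrac{(4s+1)^2}{s}&-\dfrac{(4s-1)^2}{s}&\dfrac{y(16s^2-1)}{z^3}\\
Q_1&\dfrac{4g}{m}&\dfrac{(7s+1)^2}{m}&\dfrac{(17s+7)^2}{m}&\dfrac{2y(7s+1)(17s+7)}{w^3}\\
Q_2&-\dfrac{5s(3s+1)}{(s+1)^2}&-\dfrac{g}{(s+1)^2}&\dfrac{5e}{(s+1)^2}&\dfrac{5zyw}{(s+1)^3}\\
Q_3&\dfrac{3q^2}{ge}&\dfrac{64s(3s+1)(5s+1)^2}{ge}&\dfrac{48q'^2}{ge}&\dfrac{96zyw(5s+1)qq'}{g^2e^2}
\end{array}$$
The function $s$ has degree $8$ on $Y$, so these morphisms have degrees $8,8,8,16$.

Let $\alpha,\beta,\iota$ be the involutions of $Y$ changing the sign of $y,z,w$ respectively. Composition with them multiplies the four morphisms by the following signs:
$$\begin{array}{c|cccc}
&P&Q_1&Q_2&Q_3\\ \hline
\alpha&-&-&-&-\\
\beta&-&+&-&-\\
\iota&+&-&-&-
\end{array}$$

If an involution fixes a morphism $f$ to $E$ and negates another one $f'$, then $f_*f'^*=f'_*f^*=0$ on Jacobians. This applies to every pair among the four, except $Q_2,Q_3$. These two factor through the genus $2$ curve $W^2=sgm$, where $W=zyw$, which has the involution
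$$(s,W)\mapsto\bigl(-(3s+1)/e,\ 8W/e^3\bigr).$$
It sends $3s+1$ to $-4s/e$ and $e$ to $4/e$. It multiplies $s+1$ by $2/e$, $5s+1$ by $-2/e$, and each of $g,q,q'$ by $4/e^2$. So it fixes $Q_2$ and negates $Q_3$, and the same conclusion holds for this pair.

Since $f_*f^*=\deg f$, we obtain for all integers $n_0,\dots,n_3$
\begin{equation}\label{deg}
\deg(n_0P+n_1Q_1+n_2Q_2+n_3Q_3)=8n_0^2+8n_1^2+8n_2^2+16n_3^2,
\end{equation}
and, for every odd prime $p$, a surjection
\begin{equation}\label{surj}
(P,Q_1,Q_2,Q_3)_*:\ H_1(Y(\C),\Z)\longrightarrow H_1(E(\C),\F_p)^4 .
\end{equation}

\subsection{Construction of the functions $h_j$}

Consider the divisors on $Y$
$$Z_j=(Q_j-P)^*O-(Q_j+P)^*O\qquad(j=1,2,3).$$
The involution $\iota$ exchanges their two terms.

\begin{lemma}
There is $h_j\in\Q(z,w)$ such that $h_j\circ\iota=1/h_j$ and $\dv h_j=8Z_j$ on $Y$.
\end{lemma}

Suppose first that $j=2$ or $3$. Then $\alpha$ and $\beta$ negate both $P$ and $Q_j$, so they preserve $Z_j$. The quotient of $Y$ by $\langle\alpha,\beta\rangle$ is the conic $w^2=-m$, with coordinates $s,w$. The direct image of $Z_j$ on this conic has degree $0$, so it is the divisor of some $k\in\Q(s,w)$. On $Y$ we have $\dv k=4Z_j$, and we take $h_j=k/(k\circ\iota)$.

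For $j=1$ we use the identities
$$(w-2z)(w+2z)=-3(s+1)(5s+1),$$
$$(7s+1)(17s+7)-4(16s^2-1)=11(s+1)(5s+1).$$
By the first, $w-2z$ has eight zeros on $Y$, all simple. By the second, $Q_1=P$ at each of them. We also have $Q_1=P=(0,0)$ at the eight points where $y=0$. These sixteen points are distinct, and $Q_1-P$ has degree $16$ by (\ref{deg}), so their sum is $(Q_1-P)^*O$. Applying $\iota$, we see that $Z_1$ is the divisor of $(w-2z)/(w+2z)$. We take for $h_1$ the eighth power of this function. This proves the lemma.

\medskip
Let $F$ be a number field, and $v$ the normalized valuation at a prime of $F$ not dividing $30$. For $Z\in E(F)$, $Z\neq O$, the integer
$$i_v(Z)=i_v(-Z)=\max\bigl(0,-\tfrac12v(\xi(Z))\bigr)$$
is the intersection number at $v$ of $Z$ with the zero section of $\mathcal E$.

\begin{lemma}
Let $\mathcal T$ be a smooth projective scheme over $\Z[1/30]$ with geometrically connected fibres, $T$ its generic fibre, and $\iota$ an involution of $\mathcal T$. Let $f_a:T\to E$ be finitely many non-constant morphisms, and let $k\in\Q(T)^*$ satisfy
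$$k\circ\iota=1/k,\qquad \dv k=\sum_a n_a\bigl(f_a^*O-(f_a\circ\iota)^*O\bigr).$$
If $x\in T(F)$ and none of the points $f_a(x)$, $f_a(\iota x)$ is $O$, then
$$v(k(x))=\sum_a n_a\bigl(i_v(f_a(x))-i_v(f_a(\iota x))\bigr).$$
\end{lemma}

By the Néron mapping property, the $f_a$ extend to morphisms $\mathcal T\to\mathcal E$. The expression given for $\dv k$ then defines a divisor on $\mathcal T$, which differs from the divisor of $k$ on $\mathcal T$ by a combination of whole fibres. This difference is fixed by $\iota$. By hypothesis it is also negated by $\iota$, so it is zero. The lemma follows on pulling back along the $v$-integral point of $\mathcal T$ extending $x$.

\medskip
In particular, at any point of $Y(F)$ where $Q_j\neq\pm P$,
\begin{equation}\label{vh}
v(h_j)=8\bigl(i_v(Q_j-P)-i_v(Q_j+P)\bigr).
\end{equation}

Let us apply this at a point of $Y$ with $z=0$, where $w=\pm\sqrt{-3}$. There $P=O$, while $Q_1,Q_2,Q_3$ have abscissas $4/3$, $0$, $1$. So $h_j$ takes a finite non-zero value $c\in\Q(\sqrt{-3})$, which is a unit away from $30$ by (\ref{vh}). Moreover $c\bar c=1$, since $h_j\circ\iota=1/h_j$. Each of $2,3,5$ has a single prime above it in $\Q(\sqrt{-3})$, so $c$ is a unit at these primes too. Therefore
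\begin{equation}\label{root}
h_j(0,\pm\sqrt{-3})^6=1 .
\end{equation}

\subsection{Construction of $X$ and of the $u_j$}

The morphism $P$ factors through the genus one curve $B:\ y^2=-g$, with coordinates $z,y$. Take $(0,\sqrt{-1})$ as origin on $B$. Then $P:B\to E$ is an isogeny. The involution $\beta$ fixes the origin, so it is $[-1]$, and its fixed point $\tau=(0,-\sqrt{-1})$ has order $2$. The involution $\alpha$ has fixed points and sends the origin to $\tau$, so it is $b\mapsto\tau-b$.

As $N$ is odd, multiplication by $N$ on $B$ commutes with $\alpha$, and it does not change when the origin is replaced by its conjugate $\tau$. It is thus defined over $\Q$. Writing $(t,y')$ for the coordinates on the source, it has the form
$$(t,y')\mapsto (z,y)=\bigl(L(t),\,y'L_1(t)\bigr),\qquad L,L_1\in\Q(t),\quad L(0)=0 .$$
Let $Y'\to Y$ be the pull-back of this map along $Y\to B$. Over $\C$ it is an étale abelian covering, and it is connected because the degrees $N^2$ and $2$ are coprime. The function field of $Y'$ is $\Q(t,y',w)$, where
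$$w^2=D(t),\qquad D=-(3L^2+1)(5L^2+3).$$
We let $X$ be the curve $w^2=D(t)$, that is, the quotient of $Y'$ by $y'\mapsto-y'$. We regard $P$, $Q_j$ and $h_j$ as defined on $Y'$, and we let $R:Y'\to E$ be given by the formulas for $P$ with $(t,y')$ in place of $(z,y)$. Then
$$NR=P .$$

Write $E(\C)=\C/\Lambda$, and let $\sigma$ be the Weierstrass function of $\Lambda$. For $\omega\in\Lambda$,
\begin{equation}\label{sig}
\sigma(\zeta+\omega)=\pm\sigma(\zeta)\exp\bigl(\varepsilon(\omega)(\zeta+\omega/2)\bigr),
\end{equation}
where $\varepsilon$ is the quasi-period homomorphism. It follows that
$$\Phi(r,\zeta)=\left(\frac{\sigma(\zeta-r)}{\sigma(\zeta+r)}\right)^{N}\frac{\sigma(\zeta+Nr)}{\sigma(\zeta-Nr)}$$
is a rational function on $E\times E$. Its divisor is defined over $\Q$ and $\Phi(O,Z)=1$ for $Z\neq O$, so $\Phi$ is defined over $\Q$. Changing the sign of either variable inverts it. Put
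$$u_j=h_j\cdot\Phi(R,Q_j)^8 .$$
This is a non-zero function on $Y'$, because $Q_j\pm P$ and $N(Q_j\pm R)=NQ_j\pm P$ are non-constant by (\ref{deg}). The involution $y'\mapsto-y'$ negates $R$ and $Q_j$ and fixes $h_j$, so $u_j\in\Q(X)$. The involution $w\mapsto-w$ fixes $R$, negates $Q_j$ and inverts $h_j$, so it inverts $u_j$.

\medskip
{\it Proof of} i). Let $t\in\Q$, $K=\Q(w)$ and $F=K(y')$. Excluding finitely many $t$, we may assume $Q_j\neq\pm R,\pm P$. Lemma 3, applied to $\mathcal E\times\mathcal E$ with the involution $(R,Z)\mapsto(R,-Z)$, gives for every prime $v$ of $F$ not dividing $30$
$$v(\Phi(R,Q_j))=N\bigl(i_v(Q_j-R)-i_v(Q_j+R)\bigr)-\bigl(i_v(Q_j-P)-i_v(Q_j+P)\bigr).$$
Together with (\ref{vh}), this yields
$$v(u_j)=8N\bigl(i_v(Q_j-R)-i_v(Q_j+R)\bigr).$$
As $[F:K]\leq2$ and $N$ is odd, the valuation of $u_j$ in $K$ is also a multiple of $N$.

\medskip
{\it Proof of} ii). At $t=0$ we have $z=0$, $R=O$ and $Q_j\neq O$. Hence $\Phi(R,Q_j)=1$, and (\ref{root}) applies.

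\medskip
{\it Proof of} iii). Let $p$ divide $N$, let $n_1,n_2,n_3$ be integers not all divisible by $p$, and suppose that $\prod u_j^{n_j}=U^p$ with $U\in\C(X)$.

Let $\widetilde Y$ be the universal covering of $Y'(\C)$, hence also of $Y(\C)$, and let $\Gamma$ be the group of $\widetilde Y\to Y(\C)$. Lift $R$ and the $Q_j$ to holomorphic functions $r$ and $\zeta_j$ on $\widetilde Y$. Then $\rho=Nr$ lifts $P$. Put $\zeta=\sum n_j\zeta_j$. For $\gamma\in\Gamma$ we have
$$\rho\circ\gamma=\rho+a_\gamma,\qquad \zeta\circ\gamma=\zeta+b_\gamma,\qquad a_\gamma,b_\gamma\in\Lambda .$$
By (\ref{surj}), the homomorphism $\gamma\mapsto(a_\gamma,b_\gamma)$ maps $\Gamma$ onto $(\Lambda/p\Lambda)^2$.

By Lemma 2, the function $h_j\cdot\bigl(\sigma(\zeta_j+\rho)/\sigma(\zeta_j-\rho)\bigr)^8$ has no zeros or poles on $\widetilde Y$. So there is a holomorphic function $\varphi$ on $\widetilde Y$ with
$$\exp\varphi=\prod_j h_j^{n_j}\left(\frac{\sigma(\zeta_j+\rho)}{\sigma(\zeta_j-\rho)}\right)^{8n_j}=U^p\prod_j\left(\frac{\sigma(\zeta_j+r)}{\sigma(\zeta_j-r)}\right)^{8Nn_j}.$$
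The commutators in $\Gamma$ fix $r$ and the $\zeta_j$. They also fix $U$, since $Y'\to Y$ is abelian. By the second expression for $\exp\varphi$, they fix $\exp(\varphi/p)$. Thus, for all $\gamma,\delta\in\Gamma$ and $x\in\widetilde Y$,
\begin{equation}\label{comm}
\varphi(\gamma\delta x)-\varphi(\delta\gamma x)\in 2\pi i\,p\,\Z .
\end{equation}

On the other hand, the first expression for $\exp\varphi$ and (\ref{sig}) give
$$\varphi\circ\gamma-\varphi=16\bigl(\varepsilon(a_\gamma)\zeta+\varepsilon(b_\gamma)\rho\bigr)+c_\gamma,$$
with $c_\gamma$ constant. By Legendre's relation, $\langle\omega,\omega'\rangle=(\varepsilon(\omega)\omega'-\varepsilon(\omega')\omega)/2\pi i$ is a unimodular alternating form $\Lambda\times\Lambda\to\Z$, and the last formula gives
$$\varphi(\gamma\delta x)-\varphi(\delta\gamma x)=16\cdot2\pi i\,\bigl(\langle a_\gamma,b_\delta\rangle+\langle b_\gamma,a_\delta\rangle\bigr).$$
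Let $\omega_1,\omega_2$ be a basis of $\Lambda$. Choose $\gamma$ and $\delta$ with $(a_\gamma,b_\gamma)\equiv(\omega_1,0)$ and $(a_\delta,b_\delta)\equiv(0,\omega_2)$ modulo $p\Lambda$. The right-hand side is then $2\pi i$ times an integer congruent to $\pm16$ modulo $p$. This contradicts (\ref{comm}).

\subsection{Conditions on $t$ ensuring that $\lambda_p(K)\geq4$}

Let $t\in\Q$ lie outside the poles of $D$ and the finite set excluded in i). Then $K=\Q(\sqrt{D(t)})$ is imaginary quadratic. We still write $u_j$ for the value of $u_j$ at $(t,\sqrt{D(t)})$; it is an element of $K$ of norm $1$.

Suppose that $t$ is sufficiently close to $0$ in $\Q_\ell$ for each prime $\ell$ dividing $30N$. Then $D(t)/D(0)$ is a square in $\Q_\ell$, so $K\otimes\Q_\ell\simeq\Q(\sqrt{-3})\otimes\Q_\ell$.

For $\ell=2,3,5$ this algebra is a field, so $u_j$, having norm $1$, is a unit at the prime above $\ell$. Together with i), this shows that $u_j$ generates the $N$-th power of a fractional ideal of $K$.

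Now let $\ell=p$ divide $N$. As $p\equiv1\bmod3$, the prime $p$ splits in $K$, and the two points of $X(\Q_p)$ above $t$ are close to $(0,\pm\sqrt{-3})$. By ii), both images of $u_j$ in $\Q_p$ are close to sixth roots of unity. These lie in the open subgroup $\Q_p^{*p}$. Hence $u_1,u_2,u_3$ define elements of $V_0$.

It remains to make them independent. By iii), for each $p$ dividing $N$ and each non-zero triple $(n_1,n_2,n_3)$ with $0\leq n_j<p$, the field
$$\Q(X)\Bigl(\sqrt[p]{u_1^{n_1}u_2^{n_2}u_3^{n_3}}\Bigr)$$
has degree $2p$ over $\Q(t)$. By Hilbert's irreducibility theorem, all these finitely many extensions keep their degree under specialization, for $t$ outside a thin subset of $\Q$. The complement of a thin set is dense in $\prod_{\ell\mid 30N}\Q_\ell$ (\cite[Ch.~3]{Se}), so it contains values of $t$ satisfying the conditions above. For such $t$, none of the products $u_1^{n_1}u_2^{n_2}u_3^{n_3}$ is a $p$-th power in $K$. Thus $\dim V_0\geq3$, and Lemma 1 gives $\lambda_p(K)\geq4$ for every $p$ dividing $N$.

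Finally, $X$ is geometrically irreducible, so the values of $t$ giving any one quadratic field form a thin set. We can therefore avoid any finite list of fields, and the theorem is proved.

\end{document}
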